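\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Decompositions and sum--product without iteration]{Energy decompositions
and sum--product estimates without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short variational proof of Shakan's decomposition theorem: a finite set
$A\subset\R$ is covered by two subsets $X,Y$ of size at least $|A|/2$ with
$d^+(X)d^\times(Y)\lesssim|A|$. The two subsets are level sets of one extremal
function. We then recover his form of the Balog--Wooley decomposition, and his
sum--product estimate in the stronger form
$$|A+A|+|AA|\gtrsim|A|^{4/3+1/447}.$$
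The only result used without proof is the Szemer\'edi--Trotter theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For finite sets $A,B$ of real numbers, write
$$A+B=\{a+b:a\in A,\ b\in B\},\qquad AB=\{ab:a\in A,\ b\in B\}.$$
We use $a\ll b$ for $a=O(b)$, and $a\lesssim b$ for $a=O(b\log^c(2n))$, where $n$
is the size of the set under discussion. All constants are absolute. The
sum--product problem starts from the following conjecture of Erd\H{o}s and
Szemer\'edi.

\begin{conj}[\cite{ES}]\label{conj}
For each fixed $\delta<1$, all sufficiently large finite $A\subset\mathbb{Z}$
satisfy $|A+A|+|AA|\ge|A|^{1+\delta}$.
\end{conj}

The results we discuss hold over $\R$, up to factors of $|A|^{o(1)}$. Elekes
\cite{El} reached $\delta=1/4$ and Solymosi \cite{So} reached $\delta=1/3$.
Konyagin and Shkredov \cite{KS,KS2} were the first to pass $1/3$. After an
improvement in \cite{RSS}, Shakan \cite[Theorem 1.2]{Sha} obtained
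$\delta=1/3+5/5277$. The gain over $1/3$ was raised to $2/1167$ by Rudnev and
Stevens \cite{RS}, to $2/951$ by Bloom \cite{Bl}, to $10/4407$ by Cushman
\cite{Cu}, and to $1/303$ by Zhang, Wang and Zeng \cite{ZWZ}. A computer--assisted
argument of Jia and Shen \cite{JS} gives $\delta=0.338794$. The real analog of the
full conjecture is false \cite{BSSZ}.

Our aim is to simplify the proofs of the three principal results of \cite{Sha},
which are Theorems 1.2, 1.10 and 1.11 there. Since $1/447>5/5277$, the first is
contained in the following statement.

\begin{theorem}\label{sumprod}
Every finite $A\subset\R$ satisfies $|A+A|^{89}|AA|^{60}\gtrsim|A|^{199}$. In
particular,
$$|A+A|+|AA|\gtrsim|A|^{4/3+1/447}.$$
\end{theorem}

The other two results are decompositions, and they need some notation. Put
$\R^*=\R\setminus\{0\}$. Let $r_{A-B}(x)$ count the pairs $(a,b)\in A\times B$ with
$a-b=x$, and define $r_{A+B}$, $r_{AB}$ and $r_{A/B}$ in the same way, ignoring
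zero denominators. The energies are
$$E_k^+(A,B)=\sum_xr_{A-B}(x)^k,\qquad E_k^\times(A,B)=\sum_xr_{A/B}(x)^k.$$
We omit $k$ when $k=2$, and we omit $B$ when $B=A$.

\begin{defn}
For finite nonempty $X\subset\R$ and $Y\subset\R^*$, let
$$d^+(X)=\sup_V\frac{E_3^+(X,V)}{|X||V|^2},\qquad
d^\times(Y)=\sup_V\frac{E_3^\times(Y,V)}{|Y||V|^2},$$
where $V$ runs over finite nonempty sets. Put
$d^+(\emptyset)=d^\times(\emptyset)=0$.
\end{defn}

For nonempty sets both quantities are at least $1$, as one sees by taking
$V=\{1\}$. Counting quadruples and applying Cauchy--Schwarz give the standard
relations
\begin{gather}
E^+(X,V)=\sum_xr_{X-X}(x)\,r_{V-V}(x),\qquad
E^+(X)\ge\frac{|X|^4}{|X+X|},\label{basic}\\
E^+(X,V)^2\le|X||V|\,E_3^+(X,V)\le d^+(X)|X|^2|V|^3.\label{second}
\end{gather}
Their multiplicative analogs hold in $\R^*$. Here is Shakan's main decomposition.

\begin{theorem}\label{main}
Let $A\subset\R$ be finite with $|A|\ge2$. There are sets $X\subset A$ and
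$Y\subset A\setminus\{0\}$ such that
\begin{itemize}
\item[(i)] $X\cup Y=A$,
\item[(ii)] $|X|,|Y|\ge|A|/2$,
\item[(iii)] $d^+(X)\,d^\times(Y)\lesssim|A|$.
\end{itemize}
\end{theorem}

The third result sharpens the theorem of Balog and Wooley \cite{BW}, by which every
set splits into a part of small additive energy and a part of small multiplicative
energy.

\begin{theorem}\label{decomp}
Every finite $A\subset\R$ has a partition into sets $B$ and $C$ with
$$\max\{d^+(B),d^\times(C)\}\lesssim|A|^{1/2},$$
$$\max\{E^+(B),E^\times(C)\}\lesssim|A|^{3-7/26},$$
$$\max\{E^+(B,A),E^\times(C,A)\}\lesssim|A|^{3-1/4}.$$
\end{theorem}

We assume only the following incidence bound.

\begin{theorem}[Szemer\'edi--Trotter {\cite{ST}, \cite[Theorem 8.3]{TV}}]\label{ST}
The number of incidences between $p$ points and $l$ lines in $\R^2$ is at most
$4p^{2/3}l^{2/3}+4p+l$.
\end{theorem}

Let us describe what is simplified and what is borrowed. Shakan's proof of
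Theorem~\ref{main}, like Bloom's \cite[Theorem 11]{Bl}, follows the scheme of
\cite{BW}. Two dyadic pigeonholings locate a structured piece of $A$. That piece is
removed, the step is repeated, and the pieces are reassembled with a union lemma.
Theorem~\ref{decomp} then takes a second iteration. We instead maximize
$\prod_{a\in A}f(a)$ over a convex set of functions and cut $A$ at the median of
$f$. Both iterations and both pigeonholings disappear. Maximizing a product in this
way is a classical device. It underlies Lozanovskii's factorization theorem
\cite{Lo} and the entropy splitting of \cite{CKLMS}. We do not know of an earlier
use of it for energy decompositions.

For Theorem~\ref{sumprod} we use the outline of Zhang, Wang and Zeng \cite{ZWZ}:
bound $d^+(X)$ and $d^\times(Y)$ from below, then apply Theorem~\ref{main}. Their
proof quotes three substantial results, and we shorten or remove each.
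\begin{itemize}
\item Theorem~\ref{main} receives the proof just described.
\item The bound for $d^+(X)$ becomes one application of H\"older's inequality, a
condensed form of an argument from \cite{SS,LR}. It replaces the iterative
regularization of \cite{RS,Cu} and the eigenvalue method on which \cite{Sha} relies.
This is why our exponent is smaller than that of \cite{ZWZ}.
\item The bound for $d^\times(Y)$ is \cite[Lemma 4.1]{ZWZ}, deduced there from
\cite[Proposition 1]{RS}. The latter selects good clusters, then good slopes, then a
dyadic piece of each ray. We keep the geometry, which is due to Solymosi, Konyagin
and Shkredov, but sum over slopes and make none of these selections.
\end{itemize}
The fourth order energies of \cite{Sha}, and the further decomposition that goes
with them, are not needed. The whole paper contains one dyadic pigeonholing.

\section{Main decomposition result}\label{sec:main}

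We first replace $d^+$ and $d^\times$ by suprema of expressions that are linear in
the indicator function of the set.

\begin{defn}
Let $\mathcal F$ and $\mathcal G$ be the families of functions
$$\frac{r_{U+V}}{(|U||V|)^{2/3}}\qquad\text{and}\qquad
\frac{r_{PQ}}{(|P||Q|)^{2/3}},$$
respectively, where $U,V\subset\R$ and $P,Q\subset\R^*$ are finite and nonempty. For
finite $X\subset\R$ and $Y\subset\R^*$, put
$$\|X\|_+=\sup_{h\in\mathcal F}\sum_{x\in X}h(x),\qquad
\|Y\|_\times=\sup_{g\in\mathcal G}\sum_{y\in Y}g(y).$$
\end{defn}

These functions take values in $[0,1]$, and each family contains the indicator of
every nonzero point. Both $\|\cdot\|_+$ and $\|\cdot\|_\times$ are monotone, are
subadditive under unions, and equal $1$ on singletons.

\begin{lemma}\label{dual}
We have $|X|\,d^+(X)\lesssim\|X\|_+^3$ and
$|Y|\,d^\times(Y)\lesssim\|Y\|_\times^3$.
\end{lemma}

\begin{proof}
Fix $V$ and let $U_k=\{u:r_{X-V}(u)\ge k\}$. Then
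$$k|U_k|\le\sum_{x\in X}r_{U_k+V}(x)\le\|X\|_+(|U_k||V|)^{2/3},$$
so $|U_k|\le\|X\|_+^3|V|^2k^{-3}$. Hence
$$E_3^+(X,V)\le\sum_{k=1}^{|X|}3k^2|U_k|\lesssim\|X\|_+^3|V|^2.$$
The same proof works in the group $\R^*$.
\end{proof}

The incidence bound says that every function in $\mathcal F$ has bounded inner
product with every function in $\mathcal G$.

\begin{lemma}\label{pairing}
If $h\in\mathcal F$ and $g\in\mathcal G$, then $\sum_xh(x)g(x)\le9$.
\end{lemma}

\begin{proof}
Put $Z=|U||V||P||Q|$. We must show that $u+v=pq$ has at most $9Z^{2/3}$ solutions
in $U\times V\times P\times Q$. Any three variables determine the fourth, which
settles the case where one of the four sets has more than $Z^{1/3}$ elements.
Otherwise $|P||U|$ and $|Q||V|$ are at most $Z^{2/3}$, and we apply
Theorem~\ref{ST} to the points $P\times U$ and the $|Q||V|$ lines $y=qx-v$.
\end{proof}

The next proposition is the key step. We look for an average $f$ of functions from
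$\mathcal F$ that is as large as possible on $A$. Where $f$ is large,
Lemma~\ref{pairing} forbids multiplicative structure. Where $f$ is small, additive
structure would allow us to improve $f$.

\begin{prop}\label{weight}
Let $A\subset\R^*$ be finite and nonempty. There is a function $f:A\to(0,1]$ such
that, for every $\theta>0$,
$$\|\{a\in A:f(a)\le\theta\}\|_+\le\theta|A|,\qquad
\|\{a\in A:f(a)\ge\theta\}\|_\times\le9/\theta.$$
\end{prop}

\begin{proof}
Let $\mathcal K\subset[0,1]^A$ be the closed convex hull of the restrictions to $A$
of the functions in $\mathcal F$. It is compact and contains the constant $1/|A|$.
So $\prod_{a\in A}f(a)$ attains its maximum over $\mathcal K$ at a strictly positive
function $f$.

Let $h\in\mathcal F$. By maximality, the derivative of
$\sum_{a\in A}\log\big((1-\varepsilon)f(a)+\varepsilon h(a)\big)$ at
$\varepsilon=0$ is not positive. That is,
$$\sum_{a\in A}\frac{h(a)}{f(a)}\le|A|,\qquad\text{and so}\qquad
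\sum_{f(a)\le\theta}h(a)\le\theta|A|.$$
Now let $g\in\mathcal G$. Lemma~\ref{pairing} passes to convex combinations and
limits. Thus
\[\sum_{a\in A}f(a)g(a)\le9,\qquad\text{and so}\qquad
\sum_{f(a)\ge\theta}g(a)\le9/\theta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n=|A|$ and apply Proposition~\ref{weight} to $A\setminus\{0\}$. Let $\theta$ be
the $\lceil n/2\rceil$-th largest value of $f$, counted with multiplicity. The sets
$$X=A\setminus\{f>\theta\},\qquad Y=\{f\ge\theta\}$$
satisfy (i) and (ii). Since $X$ is the nonempty set $\{f\le\theta\}$, possibly with
$0$ added, $\|X\|_+\le2\theta n$. Therefore $\|X\|_+\|Y\|_\times\le18n$.
Lemma~\ref{dual} gives $|X||Y|\,d^+(X)d^\times(Y)\lesssim n^3$, and (iii) follows.
\end{proof}

\section{Balog--Wooley decomposition}

This section is not needed for Theorem~\ref{sumprod}. The exponent $7/26$ comes
from an inequality of Shkredov \cite{Shk} (see also \cite[Theorem 13]{MRS2}), which
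is quoted without proof in \cite{Sha}. For completeness we prove it. We use
Shkredov's count of weighted triangles, and we avoid eigenvalues as Olmezov
\cite{Ol} and Bloom \cite{Bl} do.

\begin{lemma}\label{energy}
Every finite $B\subset\R$ satisfies $E^+(B)\lesssim d^+(B)^{7/13}|B|^{32/13}$. The
multiplicative analog holds in $\R^*$.
\end{lemma}

\begin{proof}
The argument works in any abelian group. Assume $m=|B|\ge1$, and write $d=d^+(B)$,
$r=r_{B-B}$, $E=E^+(B)$ and $E_3=E_3^+(B)\le dm^3$. On finitely supported functions,
the form
$$\langle\phi,\psi\rangle=\sum_{y,z}\phi(y)\psi(z)r(y-z)
=\sum_s(\phi*1_B)(s)\,(\psi*1_B)(s)$$
is positive semidefinite, and $\langle1_V,1_V\rangle=E^+(B,V)$. Put $\Delta=2E_3/E$
and $g=r\cdot1_{\{r\le\Delta\}}$. We estimate
$$\Theta=\sum_{x,y,z\in B}g(x-y)\,g(z-x)\,r(y-z)$$
in two ways.

Let $g_x(y)=g(x-y)1_B(y)$ and $u=\sum_{x\in B}g_x$. Then
$\sum_yu(y)\ge E-E_3/\Delta=E/2$. As $g\le r$, we get
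$\langle u,1_B\rangle\ge\sum_yu(y)^2\ge E^2/(4m)$. By Cauchy--Schwarz,
$$\Theta=\sum_{x\in B}\langle g_x,g_x\rangle\ge\frac{\langle u,u\rangle}{m}
\ge\frac{\langle u,1_B\rangle^2}{mE}\ge\frac{E^3}{16m^3}.$$

Next, group the triples by $(\alpha,\beta,\gamma)=(x-y,z-x,y-z)$. Two triples lie
in the same group exactly when they are translates, so the squares of the group sizes
sum to $E_3$. With $F=r^{9/4}$, Cauchy--Schwarz gives
$$\Theta^2\le E_3\sum_{\alpha+\beta+\gamma=0}g(\alpha)^2g(\beta)^2r(\gamma)^2
\le3E_3\Delta^{1/2}\langle F,F\rangle.$$
For the last step, list $r(\alpha),r(\beta),r(\gamma)$ as $a\ge b\ge c$. In a
nonzero term $c\le\Delta$, so $(abc)^2\le\Delta^{1/2}(ab)^{9/4}c$, and there are
three possible positions for $c$.

Finally, the sets $V_k=\{r\ge k\}$ satisfy $|V_k|\le E_3k^{-3}$ and
$F\ll\sum_{k=1}^mk^{5/4}1_{V_k}$. By the triangle inequality and \eqref{second},
$$\langle F,F\rangle^{1/2}\ll\sum_{k=1}^mk^{5/4}\big(dm^2|V_k|^3\big)^{1/4}
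\lesssim\big(dm^2E_3^3\big)^{1/4}.$$
The last three displays give $E^{13}\lesssim dm^{14}E_3^6\le d^7m^{32}$.
\end{proof}

The partition in Theorem~\ref{decomp} can also be chosen in one step.

\begin{proof}[Proof of Theorem~\ref{decomp}]
Choose a partition $(B,C)$ of $A\setminus\{0\}$ that minimizes
$\|B\|_++\|C\|_\times$. If $B$ is nonempty, apply Proposition~\ref{weight} to $B$
with $\theta=3|B|^{-1/2}$. This splits $B$ into $B'$ and $C'$ with
$\|B'\|_++\|C'\|_\times\le6|B|^{1/2}$. Comparing $(B,C)$ with $(B',C\cup C')$ and
using subadditivity, we find $\|B\|_+\le6|B|^{1/2}$. Splitting $C$ instead gives
$\|C\|_\times\le6|C|^{1/2}$.

If $0\in A$, add it to $B$. This increases $\|B\|_+$ by at most $1$. By
Lemma~\ref{dual},
$$d^+(B)\lesssim|B|^{1/2},\qquad d^\times(C)\lesssim|C|^{1/2}.$$
Lemma~\ref{energy} now gives
$E^+(B),E^\times(C)\lesssim|A|^{7/26+32/13}=|A|^{3-7/26}$. By \eqref{second}, both
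$E^+(B,A)$ and $E^\times(C,A)=E^\times(C,A\setminus\{0\})$ are
$\lesssim|A|^{11/4}$.
\end{proof}

\section{Sum--product estimate}

We show that few sums and few products would make $d^+(X)d^\times(Y)$ too large for
Theorem~\ref{main}. The bound for $d^+$ goes back to the work of Schoen and Shkredov
\cite{SS} and of Li and Roche--Newton \cite{LR} on convexity.

\begin{lemma}\label{add}
Every finite nonempty $X\subset\R$ satisfies $d^+(X)^5|X+X|^9\ge|X|^{14}$.
\end{lemma}

\begin{proof}
Write $m=|X|$, $d=d^+(X)$ and $\Sigma=X+X$. On $\Sigma\times\Sigma$ define
$$\mu(s,s')=\#\{(a,b,c)\in X^3:a+c=s,\ b+c=s'\},\qquad
\rho(s,s')=r_{X-X}(s-s').$$
Since $s-s'=a-b$, we have $\sum\mu\rho=mE^+(X)$ and $\sum\mu\rho^2=mE_3^+(X)$. The
sum $\sum\mu^2$ counts the solutions of $a-a'=b-b'=c'-c$ in $X$, so it equals
$E_3^+(X)$. By \eqref{basic}, $\sum\rho=E^+(X,\Sigma)$. H\"older's inequality
$$\Big(\sum\mu\rho\Big)^3\le\sum\mu^2\cdot\sum\mu\rho^2\cdot\sum\rho,$$
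together with \eqref{basic} and \eqref{second}, therefore gives
$$\frac{m^{14}}{|\Sigma|^3}\le m^2E^+(X)^3\le E_3^+(X)^2E^+(X,\Sigma)
\le d^{5/2}m^7|\Sigma|^{3/2}.$$
Squaring and rearranging proves the lemma.
\end{proof}

The bound for $d^\times$ uses the ``few sums, many products'' principle of Elekes
and Ruzsa \cite{ER}. The incidence count below is that of \cite{MRS1} and
\cite[Lemma 3]{RS}, and the idea of multiplying by a larger set $Y$ is from
\cite{RS}. We count differences with multiplicity, so no popular subset of $Z$ has to
be chosen.

\begin{lemma}\label{few}
Let $Y,Z\subset(0,\infty)$ and $W\subset\R$ be finite and nonempty, and let
$\sigma=\sum_{z\in Z}r_{W-W}(z)$. Then
$$\sigma^2|Y|^2\ll|YZ|\,E^\times(Y)^{1/2}\,|W|^3\log(2|W|).$$
\end{lemma}

\begin{proof}
For $\gamma>0$, let $R(\gamma)$ count the solutions of
$w_3-w_4=\gamma(w_1-w_2)\ne0$ in $W$. There are $\sigma|Y|$ triples
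$(y,w_1,w_2)\in Y\times W^2$ with $w_1-w_2\in Z$, and for each of them
$y(w_1-w_2)\in YZ$. Two applications of Cauchy--Schwarz give
$$\sigma^2|Y|^2\le|YZ|\sum_\gamma r_{Y/Y}(\gamma)R(\gamma)
\le|YZ|\,E^\times(Y)^{1/2}\Big(\sum_\gamma R(\gamma)^2\Big)^{1/2}.$$
Let $\ell$ run over the lines that contain $k_\ell\ge2$ points of $W\times W$. The
number $R(\gamma)$ counts ordered pairs of distinct points on such a line of slope
$\gamma$. Parallel lines are disjoint, so by Cauchy--Schwarz
$$R(\gamma)^2\le\Big(\sum_{\ell\text{ of slope }\gamma}k_\ell^2\Big)^2
\le|W|^2\sum_{\ell\text{ of slope }\gamma}k_\ell^3.$$
Always $k_\ell\le|W|$, and for $2\le k\le|W|$ Theorem~\ref{ST} shows that
$O(|W|^4k^{-3})$ lines have $k_\ell\ge k$. Hence
$\sum_\ell k_\ell^3\ll|W|^4\log(2|W|)$, and the lemma follows.
\end{proof}

We can now prove the inequality of \cite[Lemma 4.1]{ZWZ}. If $Y+Y$ is small, sums
of points on nearby rays of $Y\times Y$ often coincide. Lemma~\ref{few} converts the
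total number of coincidences into a lower bound for $E^\times(Y,YY)$.

\begin{prop}\label{mult}
Every finite nonempty $Y\subset(0,\infty)$ satisfies
$$d^\times(Y)\,|Y+Y|^{16}|YY|^{12}\gtrsim|Y|^{38}.$$
\end{prop}

\begin{proof}
Write $m=|Y|$, $\Sigma=Y+Y$, $\Pi=YY$ and $E=E^\times(Y)\ge m^4/|\Pi|$. Put
$$Y_\lambda=\{y\in Y:\lambda y\in Y\},\qquad
L_\lambda=\{(y,\lambda y):y\in Y_\lambda\},$$
so that $|Y_\lambda|=r_{Y/Y}(\lambda)$. By dyadic pigeonholing there is a
$t\in[1,m]$ for which
$$S=\{\lambda:t\le|Y_\lambda|<2t\}\qquad\text{satisfies}\qquad
E_0:=|S|t^2\gtrsim E.$$
If $|S|t<4|\Sigma|$, then $E\lesssim m|\Sigma|$ and so $|\Sigma||\Pi|\gtrsim m^3$.
This suffices, because $|\Sigma|\ge m$ and $d^\times(Y)\ge1$. We may thus assume
$|S|t\ge4|\Sigma|$. With $K=|\Sigma|^2/E_0$, this gives $|S|\ge\max\{4,16K\}$. For
$\lambda\in S$, define
$$\sigma_\lambda=\max_{W\subset\R,\ |W|\le4t}\ \sum_{a\in Y_\lambda}r_{W-W}(a).$$

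Let $2\le N\le|S|$ be an integer. Divide $S$ into
$\lfloor|S|/N\rfloor\ge|S|/(2N)$ blocks of $N$ consecutive slopes, discarding the
remainder. Each block contains at least $N^2/4$ pairs $\{\lambda,\mu\}$ of distinct
slopes. For each pair, $L_\lambda+L_\mu$ consists of at least $t^2$ points of
$\Sigma\times\Sigma$. These points lie strictly between the rays of slopes $\lambda$
and $\mu$, so pairs from different blocks give disjoint sets.

Consider two different pairs $\{\lambda,\mu\}$ and $\{\nu,\xi\}$ in one block,
labeled so that $\nu\notin\{\lambda,\mu\}$. A common point
$$a(1,\lambda)+b(1,\mu)=c(1,\xi)+e(1,\nu)$$
of $L_\lambda+L_\mu$ and $L_\xi+L_\nu$ is determined by
$(a,b)\in Y_\lambda\times Y_\mu$. Eliminating $e$ gives
$$a=\frac{\xi-\nu}{\lambda-\nu}\,c-\frac{\mu-\nu}{\lambda-\nu}\,b,$$
and both coefficients are nonzero. Taking $W$ to be the union of the corresponding
dilates of $Y_\xi$ and $Y_\mu$, we see that there are at most $\sigma_\lambda$
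common points. Given $\lambda$, there are at most $N^2(N-2)$ choices of
$(\mu,\xi,\nu)$. By inclusion--exclusion,
\begin{equation}\label{cluster}
KE_0=|\Sigma|^2\ge\frac{NE_0}{8}-N^2(N-2)\sum_{\lambda\in S}\sigma_\lambda.
\end{equation}
The choice $N=2$ gives $K\ge1/4$, which is Solymosi's bound. We may therefore take
$N=\lceil16K\rceil\ll K$. Then \eqref{cluster} yields
$\sum_\lambda\sigma_\lambda\gg E_0/K^2$, and by Cauchy--Schwarz
\begin{equation}\label{many}
\sum_{\lambda\in S}\sigma_\lambda^2\gg\frac{t^2E_0}{K^4}.
\end{equation}

Both $YY_\lambda$ and $\lambda YY_\lambda$ lie in $\Pi$, so
$|YY_\lambda|\le r_{\Pi/\Pi}(\lambda)$. This is the observation of Katz and Koester
\cite{KK}. For $\lambda\in S$, Lemma~\ref{few} with $Z=Y_\lambda$ now gives
$$m^2\sigma_\lambda^2\lesssim E^{1/2}t^3\,r_{\Pi/\Pi}(\lambda)
\le E^{1/2}t^2\,r_{Y/Y}(\lambda)\,r_{\Pi/\Pi}(\lambda).$$
Summing over $S$ and using \eqref{basic} and \eqref{many}, we obtain
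$$E^\times(Y,\Pi)\gtrsim\frac{m^2E_0}{E^{1/2}K^4}
\gtrsim\frac{m^2E^{9/2}}{|\Sigma|^8}\ge\frac{m^{20}}{|\Sigma|^8|\Pi|^{9/2}}.$$
By \eqref{second}, $E^\times(Y,\Pi)^2\le d^\times(Y)m^2|\Pi|^3$, and the proposition
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sumprod}]
We may assume that $A$ is large. Passing to the positive elements of $A$ or of $-A$,
whichever are more numerous, we may also assume $A\subset(0,\infty)$. Take $X$ and
$Y$ from Theorem~\ref{main}. Multiplying the inequality of Lemma~\ref{add} by the
fifth power of that of Proposition~\ref{mult} gives
$$|A|^{204}\lesssim\big(d^+(X)d^\times(Y)\big)^5|A+A|^{89}|AA|^{60}
\lesssim|A|^5|A+A|^{89}|AA|^{60}.$$
This is the first claim. The second follows because $199/149=4/3+1/447$.
\end{proof}

\end{document}
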